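\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\TT}{\mathbb T^3}
\newcommand{\V}{\mathbb V^1}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbf H}
\newcommand{\n}{\mathbf n}
\newcommand{\Dd}{\mathscr D}
\newcommand{\rec}{\operatorname{rec}}

\begin{document}
\title{Global strong solutions of the three-dimensional Cahn--Hilliard--Navier--Stokes system via a single Fourier mode in the phase source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Cahn--Hilliard--Navier--Stokes system on the three-dimensional torus has a global strong solution once a suitable term $a(t)\cos(k\cdot x)$ is added to the phase source. The frequency $k\neq0$ is arbitrary and the fluid force is not modified. The smooth function $a$ is supported on a set of arbitrarily small measure, and the same $a$ works for all initial states and forces obeying given bounds. This reduces from eight to one the dimension of the forcing space of Hern\'andez-Santamar\'ia, Majumdar and Wu-Zhang, and solves their open problem on forcing the mixture alone. The proof uses capillarity to create a large effective viscosity for one component of the velocity. We also determine the sets of phase frequencies that give approximate controllability of the coupled system. The smallest ones have four elements.
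\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The system and the question of forcing the mixture}

The Cahn--Hilliard--Navier--Stokes (CHNS) system couples the velocity $u$ of an incompressible binary fluid with the difference $\phi$ between the concentrations of its two components. On $\TT=\mathbb R^3/(2\pi\mathbb Z^3)$, with viscosity $\nu>0$ and the quartic double-well potential, it reads
\begin{equation}\label{chns}
\begin{cases}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\mu\nabla\phi+f_u,\qquad \operatorname{div}u=0,\\
\partial_t\phi+u\cdot\nabla\phi=\Delta\mu+f_\phi+\eta,\qquad \mu=-\Delta\phi+\phi^3-\phi,\\
(u,\phi)(0)=z_0.
\end{cases}
\end{equation}
The force $f=(f_u,f_\phi)$ is prescribed, and $\eta$ is a correction at our disposal. All data have zero spatial mean. When $\phi=0$ we recover the Navier--Stokes equations, so one cannot count on global strong solutions without a correction.

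Hern\'andez-Santamar\'ia, Majumdar and Wu-Zhang \cite[Theorem~1.1]{HMW} obtain such solutions with corrections in a fixed space of dimension eight. Six of its directions act on the fluid, and the other two are the phase sources $\cos x_3$ and $\sin x_3$. In \cite[Section~8.3]{HMW} they ask whether finitely many phase frequencies would suffice without any fluid correction. We consider the most restrictive form of this problem.
\begin{center}\itshape
Can the amplitude of one Fourier mode of the phase source prevent blow-up?
\end{center}

\subsection{One-dimensional forcing and the main result}

Let $\HH^s$ and $\dot H^s$ be the Sobolev spaces of zero-mean divergence-free fields and of zero-mean functions, and put $\mathbb V^0=\HH^0\times\dot H^1$ and $\V=\HH^1\times\dot H^2$. As in \cite{HMW}, a strong solution on $[0,T]$ is a solution $z=(u,\phi)$ in $C([0,T];\V)\cap L^2(0,T;\HH^2\times\dot H^4)$. It is global if this holds for every $T$.

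\begin{theo}\label{main}
Let $\nu>0$, $k\in\mathbb Z^3\setminus\{0\}$, $\theta\in\mathbb R$ and $R,\rho>0$. Consider \eqref{chns} with
\[
\eta(t,x)=a(t)\cos(k\cdot x+\theta).
\]
\begin{enumerate}
\item[\rm(i)] For every sequence $(M_m)_{m\ge0}$ of positive numbers there exists $a\in C^\infty([0,\infty))$, vanishing outside a locally finite union of intervals of total length less than $\rho$, such that \eqref{chns} has a unique global strong solution for all data with
\[
\|z_0\|_{\V}\le R,\qquad \|f\|_{L^\infty(m,m+1;\mathbb V^0)}\le M_m\quad(m\ge0).
\]
\item[\rm(ii)] For every $M>0$ there exists a smooth periodic function $a$, whose support has measure less than $\rho$ in each period, such that the strong solutions with $\|z_0\|_{\V}\le R$ and $\|f\|_{L^\infty(\mathbb R_+;\mathbb V^0)}\le M$ are global and uniformly bounded in $L^\infty(\mathbb R_+;\V)$.
\end{enumerate}
\end{theo}

Part (i) covers every $z_0\in\V$ and $f\in L^\infty_{\rm loc}(\mathbb R_+;\mathbb V^0)$. With $k=e_3$ and $\theta=0$ the correction lies on a line inside the forcing space of \cite{HMW}, so the main theorem of that paper is a special case. Moreover, the correction in \cite{HMW} is built from the individual data, whereas ours uses only bounds on their norms.

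\begin{rmk}[Optimality]\label{optimal}
The only smaller forcing space is $\{0\}$. It is ruled out by the blow-up result of OpenAI \cite{OpenAI}, for which Lei and Ren \cite[Corollary~1.3]{LR} give another proof. These preprints construct a compactly supported Navier--Stokes flow, driven from rest by a smooth force, whose velocity becomes unbounded in finite time. After rescaling, it is a solution of \eqref{chns} on $\TT$ with $\phi=\eta=0$. The same example shows that $a$ must depend on the size of the data, since $f_\phi=-\eta$ cancels any given correction. Our proofs do not use these results.
\end{rmk}

To steer the solution to a target, more frequencies are needed. For a finite nonempty set $\mathcal K\subset\mathbb Z^3\setminus\{0\}$, let $\mathcal E_{\mathcal K}=\operatorname{span}\{\cos(k\cdot x),\sin(k\cdot x):k\in\mathcal K\}$.

\begin{theo}\label{control}
The following properties are equivalent.
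\begin{enumerate}
\item[\rm(a)] The vectors $k\pm k'$, with $k,k'\in\mathcal K$, generate the group $\mathbb Z^3$.
\item[\rm(b)] For all $T,\delta>0$, $z_0,z_1\in\V$ and $f\in L^\infty(0,T;\mathbb V^0)$, there exists $\eta\in C_c^\infty((0,T);\mathcal E_{\mathcal K})$ such that \eqref{chns} has a strong solution on $[0,T]$ with $\|z(T)-z_1\|_{\V}<\delta$.
\end{enumerate}
They hold for $\mathcal K=\{e_1,e_2,e_3,e_1+e_2\}$ and fail for every set with at most three elements.
\end{theo}

\subsection{Relation with earlier work}

The closest work is \cite{HMW}, from which we take the problem and the functional setting. The use of finite-dimensional forces to secure strong solutions goes back to Shirikyan \cite{S07}; see also \cite[Remark~5.33]{GHHM}. Section~\ref{sec:sat} follows the convexification method of Jurdjevic and Kupka \cite{JK} and Agrachev and Sarychev \cite{AS}. The generation of phase directions by the cubic term is due to Hern\'andez-Santamar\'ia, Majumdar and de Teresa \cite{HMT}, following Nersesyan \cite{N21}.

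Suppression of blow-up through an effective viscosity is known for transport noise, where it holds with high probability; see Flandoli and Luo \cite{FL} and Agresti \cite{Ag}. Our forcing is instead additive, deterministic and one-dimensional, and the viscosity it creates acts on a single component. To exploit it we use a cancellation familiar from one-component regularity criteria, as in Kukavica and Ziane \cite{KZ}. Large dissipation in one direction of space is studied by Paicu and Zhang \cite{PZ}.

\subsection{Main ideas and difficulties}

The argument of \cite{HMW} brings the solution back to the unit ball in arbitrarily short time. With one phase frequency this is impossible. Indeed, take $k=e_3$, $f=0$ and $z_0=(Ae_1\sin x_3,0)$. For every choice of $a$, the phase depends only on $(t,x_3)$ and $u=Ae^{-\nu t}e_1\sin x_3$. We therefore damp only the component $u\cdot k$, in three steps.
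\begin{itemize}
\item\textbf{Averaging the cubic term.} Fast oscillations of $a$ allow us to superimpose on the phase any layered profile $\lambda\cos(Nk\cdot x)$ with $N$ odd. They also produce an arbitrary amount of additional phase diffusion.
\item\textbf{Capillarity as a feedback.} For large $\lambda$, a flow across the layers perturbs the phase by $O(\lambda^{-1})$. The layers multiply this perturbation by $\lambda$ in the capillary force. In the limit, the velocity solves the Navier--Stokes equations with a linear feedback $\Gamma_Nu$.
\item\textbf{An effective viscosity.} As $N\to\infty$, the feedback converges weakly to a viscous term for $u\cdot k$, whose coefficient can be made as large as we wish. Weak convergence gives no control at frequencies comparable with $N$. We obtain smallness of the error in operator norm by alternating between many values of $N$.
\end{itemize}

\subsection{Outline of the paper}

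Sections~\ref{sec:ff} and~\ref{sec:local} contain the functional setting and a stability lemma. Section~\ref{sec:global} deduces Theorem~\ref{main} from a statement on finite intervals, which is proved in Sections~\ref{sec:sat}--\ref{sec:finite}. Theorem~\ref{control} is proved in Section~\ref{sec:further}.

\section{Functional framework}\label{sec:ff}

We write $D=-\Delta$ and $\|v\|_s=\|D^{s/2}v\|_{L^2}$ for zero-mean $v$, and $(\cdot,\cdot)$ for the $L^2$ pairing. Let $\Pi$ be the Leray projection onto zero-mean divergence-free fields. Set
\begin{gather*}
B(u,v)=\Pi((u\cdot\nabla)v),\qquad V(\phi)=-\Pi(\Delta\phi\nabla\phi),\qquad \mathcal L(u,\phi)=(\nu Du,D^2\phi),\\
F(u,\phi)=\bigl(-B(u,u)+V(\phi),\ -u\cdot\nabla\phi+\Delta(\phi^3-\phi)\bigr).
\end{gather*}
Since $(\phi^3-\phi)\nabla\phi$ is a gradient, \eqref{chns} becomes $\partial_tz+\mathcal Lz=F(z)+(0,\eta)+f$.

Let $\W=\HH^{-1/2}\times\dot H^{-7/4}$. The semigroup $S(t)=e^{-t\mathcal L}$ is norm continuous from $\W$ to $\V$ for $t>0$, and
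\begin{equation}\label{smoothing}
\|S(t)\|_{\W\to\V}\le C_Tt^{-15/16},\qquad 0<t\le T.
\end{equation}
We denote by $\mathcal P$ the Banach space of continuous polynomial maps $G:\V\to\W$ of degree at most three, with norm $\sup_{\|z\|_{\V}\le1}\|G(z)\|_{\W}$. This norm controls the size and the Lipschitz constant of $G$ on any ball. Elements of $\W$ are identified with constant maps. The embedding $L^{3/2}\subset H^{-1/2}$ and the algebra property of $H^2$ show that $F\in\mathcal P$.

\section{Local well-posedness and stability under averaging}\label{sec:local}

A \emph{curve} is a bounded strongly measurable map $G:[0,T]\to\mathcal P$. For $z_0\in\V$ and $f\in L^\infty(0,T;\mathbb V^0)$, we consider mild solutions of
\begin{equation}\label{abstract}
\partial_tz+\mathcal Lz=G(t)(z)+f,\qquad z(0)=z_0.
\end{equation}
By \eqref{smoothing} and the contraction principle, there is a unique maximal mild solution, continuous in $\V$. It can be continued as long as its norm stays bounded.

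If $G-F$ maps bounded sets of $\V$ into bounded sets of $L^2\times L^2$, uniformly in time, then on compact intervals of existence
\begin{equation}\label{strong}
z\in L^2_t(\HH^2\times\dot H^4),\qquad \partial_tz\in L^2_t(L^2\times L^2).
\end{equation}
Indeed, the right-hand side of the phase equation is in $L^\infty_tL^2$, which gives the assertion for $\phi$ and $V(\phi)\in L^2_tL^2$. Next, $B(u,u)\in L^\infty_tH^{-1/2}$ gives $u\in L^2_tH^{3/2}$. Hence $B(u,u)\in L^2_tL^2$, and the assertion for $u$ follows. In particular, mild and strong solutions of \eqref{chns} coincide.

Throughout, $\Dd$ denotes a bounded set of data $(z_0,f)\in\V\times L^\infty(0,T;\mathbb V^0)$.

\begin{defi}
A curve $G$ is \emph{regular on $\Dd$} if the solutions of \eqref{abstract} with data in $\Dd$ exist on $[0,T]$ and form a bounded subset of $C([0,T];\V)$.
\end{defi}

The next lemma is a uniform version of the usual continuity with respect to relaxed controls.

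\begin{lemma}\label{averaging}
Let $G$ be regular on $\Dd$, and let $G_m$ be uniformly bounded curves such that
\[
\sup_{t\le T}\Bigl\|\int_0^t(G_m-G)(s)\,ds\Bigr\|_{\mathcal P}\longrightarrow0.
\]
Then $G_m$ is regular on $\Dd$ for large $m$, and the solutions converge in $C([0,T];\V)$, uniformly on $\Dd$.
\end{lemma}

\begin{proof}
Let $z$ and $z_m$ be the two solutions for the same data, and put
\[
e_m(t)=\int_0^tS(t-s)(G_m-G)(s)(z(s))\,ds.
\]
For $\delta>0$, Duhamel's formula and \eqref{smoothing} show that the functions $z$ are equicontinuous on $[\delta,T]$, uniformly on $\Dd$. The times $s<\delta$ and $s>t-\delta$ contribute $O(\delta^{1/16})$ to $e_m(t)$. Split the remaining times into short intervals and freeze $S(t-s)$ and $z(s)$ on each of them. The error is small uniformly in $m$, and the resulting finite sum tends to zero by hypothesis. Thus $e_m\to0$ in $\V$, uniformly in time and in the data. As long as $\|z_m-z\|_{\V}\le1$,
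\[
\|z_m(t)-z(t)\|_{\V}\le\|e_m(t)\|_{\V}+C\int_0^t(t-s)^{-15/16}\|z_m(s)-z(s)\|_{\V}\,ds.
\]
The singular Gr\"onwall inequality \cite[Lemma~7.1.1]{Henry} and continuation give the result.
\end{proof}

The lemma applies in particular to \emph{rapid switching}. A finite convex combination $\sum_i\theta_iG_i$ is then replaced by a curve of short period that equals $G_i$ during a fraction $\theta_i$ of each period.

We will also use the Navier--Stokes equations with a linear feedback,
\begin{equation}\label{feedback}
\partial_tu+\nu Du+B(u,u)=\Gamma(t)u+f_u,
\end{equation}
where $\Gamma$ is a step function whose values are bounded operators on $\HH^1$. This is the first component of \eqref{abstract} for the curve $(u,\phi)\mapsto(-B(u,u)+\Gamma(t)u,0)$, so the notion of regularity and Lemma~\ref{averaging} apply. The velocity satisfies \eqref{strong} by the same argument, and testing with $Du$ gives
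\begin{equation}\label{H1}
\frac d{dt}\|u\|_1^2+\nu\|u\|_2^2\le C\bigl(\|u\|_1^4+\|\Gamma\|_{\HH^1\to\HH^1}\bigr)\|u\|_1^2+C\|f_u\|_0^2.
\end{equation}

\section{From finite intervals to global strong solutions}\label{sec:global}

After a translation in space we may assume $\theta=0$. We call a function on $(0,T)$ \emph{$\rho$-sparse} if it vanishes outside a finite union of intervals of total length less than $\rho$.

\begin{theo}\label{finite}
Let $R,M,\rho,T>0$, and let $\Dd$ be defined by $\|z_0\|_{\V}\le R$ and $\|f\|_{L^\infty(0,T;\mathbb V^0)}\le M$. There exists a $\rho$-sparse $a\in C_c^\infty(0,T)$ such that $F+(0,a(t)\cos(k\cdot x))$ is regular on $\Dd$.

Moreover, there is $r(M)$, independent of $R$ and $\rho$, such that for a suitable $T=T(R,M)$ one can also require $\|z(T)\|_{\V}\le r(M)$ for all data in $\Dd$.
\end{theo}

We postpone the proof to Section~\ref{sec:finite}.

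\begin{proof}[Proof of Theorem~\ref{main}]
For (i), set $R_0=R$. Given $R_m$, apply Theorem~\ref{finite} with parameters $R_m$, $M_m$, $2^{-m-1}\rho$ and $T=1$. Translate the resulting function to $(m,m+1)$, and let $R_{m+1}$ bound all the final states. Each of these functions has compact support in its interval, so together they form a smooth function $a$ with the required properties.

For (ii), increase $R$ so that $R\ge r(M)$. The second part of Theorem~\ref{finite} gives a correction that sends the ball of radius $R$ into itself, for every force bounded by $M$. We repeat it periodically.
\end{proof}

\section{Saturation and relaxed systems}\label{sec:sat}

\subsection{Relaxed systems}

For a zero-mean trigonometric polynomial $\psi$, define the shifted field
\[
F^\psi(u,\phi)=F(u,\phi+\psi)-(0,D^2\psi).
\]
With $K_\psi\phi=-\Pi(\Delta\psi\nabla\phi+\Delta\phi\nabla\psi)$, we have
\begin{equation}\label{expansion}
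\begin{aligned}
F^{\lambda\psi}(u,\phi)=F(u,\phi)&+\lambda\bigl(K_\psi\phi,\ -u\cdot\nabla\psi+3\Delta(\psi\phi^2)-\Delta\psi-\Delta^2\psi\bigr)\\
&+\lambda^2\bigl(V(\psi),3\Delta(\psi^2\phi)\bigr)+\lambda^3\bigl(0,\Delta(\psi^3)\bigr).
\end{aligned}
\end{equation}
If $E$ is a linear space of such polynomials, let $\mathcal C(E)$ be the closed convex hull in $\mathcal P$ of the fields $F^\psi+(0,g)$ with $\psi,g\in E$. For a closed convex set $\mathcal C$, put
\[
\rec\mathcal C=\{H:\mathcal C+tH\subset\mathcal C\text{ for all }t\ge0\}.
\]
This is a closed convex cone, and
\begin{equation}\label{recession}
H_\lambda\in\mathcal C,\quad p>0,\quad \lim_{\lambda\to\infty}\lambda^{-p}H_\lambda=H\quad\Longrightarrow\quad H\in\rec\mathcal C,
\end{equation}
because $G+tH$ is the limit of $(1-t\lambda^{-p})G+t\lambda^{-p}H_\lambda$.

Starting from a finite-dimensional space $E_0$, define
\[
E_{m+1}=E_m+\operatorname{span}\{\Delta(\psi^3):\psi\in E_m\},\qquad E_\infty=\bigcup_mE_m,\qquad\mathcal C=\mathcal C(E_\infty).
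\]
By polarization, $\Delta(\psi_1\psi_2\psi_3)\in E_\infty$ whenever $\psi_1,\psi_2,\psi_3\in E_\infty$. Clearly $\{0\}\times E_\infty\subset\rec\mathcal C$. We may therefore remove the last term of \eqref{expansion} without leaving $\mathcal C$, and \eqref{recession} with $p=2$ gives
\begin{equation}\label{quadratic}
\bigl[(u,\phi)\mapsto(V(\psi),3\Delta(\psi^2\phi))\bigr]\in\rec\mathcal C,\qquad\psi\in E_\infty.
\end{equation}

\begin{proposition}\label{realize}
Let $G$ be a piecewise continuous curve in $\mathcal C$ which is regular on $\Dd$, and let $\delta>0$. There exists a $\delta$-sparse $\eta\in C_c^\infty((0,T);E_0)$ such that $F+(0,\eta)$ is regular on $\Dd$ and, for all data in $\Dd$, the final states of the two systems differ by less than $\delta$ in $\V$.
\end{proposition}

\begin{proof}
We make finitely many replacements. Each preserves regularity on $\Dd$ and changes the final states by a uniform amount that we can take as small as we wish.

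\smallskip
\textit{-- Step 1. From $\mathcal C(E)$ to corrections in $E$.}
Let $G$ take values in $\mathcal C(E)$. By Lemma~\ref{averaging}, we can replace it by a step function whose values are finite convex combinations of fields $F^\psi+(0,g)$. Rapid switching then gives a curve $F^{\psi(t)}+(0,g(t))$, where $\psi$ and $g$ are step functions with values in a finite-dimensional subspace of $E$. Approximating them boundedly in $L^1(0,T)$, we may assume that they are smooth and compactly supported in $(0,T)$. If $z$ solves this last system, then $z+(0,\psi)$ solves the system associated with $F+(0,g+\partial_t\psi)$, and has the same initial and final states.

\smallskip
\textit{-- Step 2. Descent.}
Step 1 with $E=E_\infty$ gives a correction $\eta$ with values in some $E_{m+1}$. By \eqref{expansion} and \eqref{recession} with $p=3$, the directions $\pm(0,\Delta(\psi^3))$ belong to $\rec\mathcal C(E_m)$ for $\psi\in E_m$. Hence $F+(0,\eta)$ is a continuous curve in $\mathcal C(E_m)$, and Step 1 replaces $\eta$ by a correction in $E_m$. Iterating, we reach $E_0$.

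\smallskip
\textit{-- Step 3. Small support.}
Choose a smooth $1$-periodic function $\chi$ of mean one, supported in each period in an interval of length less than $\delta/(2T)$. For large $j$, the correction $\chi(jt)\eta(t)$ is $\delta$-sparse and Lemma~\ref{averaging} applies.
\end{proof}

\subsection{Saturation from one mode}

From here until the end of Section~\ref{sec:finite}, we take $E_0=\mathbb R\cos(k\cdot x)$.

\begin{lemma}\label{diffusion}
We have $E_\infty=\operatorname{span}\{\cos(Nk\cdot x):N\text{ odd}\}$, and the field $(u,\phi)\mapsto(0,\Delta\phi)$ belongs to $\rec\mathcal C$.
\end{lemma}

\begin{proof}
The span is stable under $\psi\mapsto\Delta(\psi^3)$. Conversely, $\Delta(\cos^2(k\cdot x)\cos(Nk\cdot x))$ is a nonzero multiple of $\cos((N+2)k\cdot x)$ plus lower odd modes. Induction gives the first assertion.

For a function $\psi$ of $k\cdot x$, we have $\Delta\psi\nabla\psi=\frac12\nabla|\nabla\psi|^2$, so $V(\psi)=0$. By \eqref{quadratic}, the fields $(0,\Delta(q_m\phi))$ are in $\rec\mathcal C$, where
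\[
q_m=\frac2m\sum_{j=1}^m\cos^2((2j-1)k\cdot x)=1+\frac1m\sum_{j=1}^m\cos((4j-2)k\cdot x).
\]
Orthogonality gives $\|q_m-1\|_{1/4}^2\le Cm^{-1/2}$. Since $H^2$ functions are multipliers of $H^{1/4}$,
\[
\|\Delta(q_m\phi)-\Delta\phi\|_{-7/4}\le Cm^{-1/4}\|\phi\|_2.
\]
The fields thus converge in $\mathcal P$, and $\rec\mathcal C$ is closed.
\end{proof}

All elements of $E_\infty$ vanish where $\cos(k\cdot x)=0$. The weak norm in $\W$ is what allows us to obtain a diffusion that does not degenerate on these planes.

\section{Asymptotic limits}\label{sec:limits}

\subsection{First asymptotic limit: large amplitude}

Fix $\varepsilon>0$ and $\zeta\in E_\infty$, and put $q=3\zeta^2+\varepsilon$. The operator $\mathcal M\Phi=D(q\Phi)$ is an isomorphism from $\dot H^{s+2}$ onto $\dot H^s$ for every $s$. Its inverse is $g\mapsto q^{-1}(D^{-1}g+c)$, where the constant $c$ makes the mean vanish. Define
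\begin{equation}\label{Gamma}
\mathcal Qu=-\mathcal M^{-1}(u\cdot\nabla\zeta),\qquad\Gamma_\zeta=K_\zeta\mathcal Q.
\end{equation}
Then $\mathcal Q:\HH^s\to\dot H^{s+2}$ and $\Gamma_\zeta:\HH^s\to\HH^s$ are bounded, and $\Gamma_0=0$.

In \eqref{expansion} with $\psi=\zeta$, remove the phase terms that do not depend on $(u,\phi)$, which belong to $E_\infty$, and add $(1+\varepsilon\lambda^2)\Delta\phi$. By Lemma~\ref{diffusion}, the resulting field lies in $\mathcal C$. The associated system is
\begin{equation}\label{lambda}
\begin{cases}
\partial_tu+\nu Du+B(u,u)=\lambda K_\zeta\phi+V(\phi)+f_u,\\
\partial_t\phi+D^2\phi+\lambda^2\mathcal M\phi+\lambda u\cdot\nabla\zeta=-u\cdot\nabla\phi+\Delta(\phi^3+3\lambda\zeta\phi^2)+f_\phi.
\end{cases}
\end{equation}

\begin{proposition}\label{singular}
Given $R,T>0$, there are $C,\lambda_0,d_0>0$ with the following property. Let $U$ solve \eqref{feedback} on $[0,T]$ with $\Gamma=\Gamma_\zeta$. Assume that $\sup_t\|U\|_1$, $\|f\|_{L^\infty(0,T;\mathbb V^0)}$ and $\|\phi_0\|_2$ are at most $R$. If $\lambda\ge\lambda_0$ and $d:=\|u_0-U(0)\|_1\le d_0$, then the solution of \eqref{lambda} starting from $(u_0,\phi_0)$ exists on $[0,T]$, and
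\[
\sup_t\|\phi\|_2\le C,\qquad\sup_t\|u-U\|_1+\|\phi(T)\|_2\le C(d+\lambda^{-1/4}).
\]
\end{proposition}

\begin{proof}
By \eqref{H1} and the equation for $U$, the function $\omega=1+\|U\|_2^2+\|\partial_tU\|_0^2$ satisfies $\int_0^T\omega\le C$. Set $v=u-U$ and $\psi=\phi-\lambda^{-1}\mathcal QU$. Then
\begin{align}
\partial_tv+\nu Dv&=-B(u,v)-B(v,U)+\lambda K_\zeta\psi+V(\phi),\label{eqv}\\
\partial_t\psi+D^2\psi+\lambda^2\mathcal M\psi&=-\lambda v\cdot\nabla\zeta+r_1-\lambda^{-1}r_0,\label{eqpsi}
\end{align}
where $r_1$ is the right-hand side of the phase equation in \eqref{lambda} and $r_0=(\partial_t+D^2)\mathcal QU$. We have $\|r_0\|_0^2\le C\omega$.

We work on the maximal interval on which $\|v\|_1\le1$ and $\|\psi\|_2\le\kappa$, where $\kappa$ will be chosen below. Only the constants $C_\kappa$ depend on $\kappa$, and no constant depends on $\lambda\ge1$. Since $\|\phi\|_3\le\|\psi\|_3+C\lambda^{-1}$, the usual product estimates give
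\begin{equation}\label{remainders}
\|r_1\|_1\le C_\kappa(1+\lambda\|\psi\|_3),\qquad\|V(\phi)\|_0\le C_\kappa(\|\psi\|_3+\lambda^{-1}).
\end{equation}

\smallskip
\textit{-- Step 1. Estimate for the phase.}
Let $e=\int q(\mathcal M\psi)^2$, which is comparable to $\|\psi\|_2^2$. We test \eqref{eqpsi} with $q\mathcal M^2\psi$, as permitted by \eqref{strong}. The identity $(g,q\mathcal M^2\psi)=(\mathcal Mg,q\mathcal M\psi)$ shows that the time derivative contributes $e'/2$. Moreover,
\begin{gather*}
(\mathcal M\psi,q\mathcal M^2\psi)=\|\mathcal M^2\psi\|_{-1}^2\ge c\|\psi\|_3^2,\qquad
(D^2\psi,q\mathcal M^2\psi)\ge c\|\psi\|_4^2-C\|\psi\|_3^2.
\end{gather*}
The second bound holds because $q\mathcal M^2-q^3D^2$ has order three. The terms on the right of \eqref{eqpsi} contribute at most
\[
C\lambda\|v\|_1\|\psi\|_3+C\|r_1\|_1\|\psi\|_3+C\lambda^{-1}\|r_0\|_0\|\psi\|_4.
\]
By \eqref{remainders} and Young's inequality, for $\lambda$ large in terms of $\kappa$,
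\begin{equation}\label{phaseest}
e'+c\lambda^2\|\psi\|_3^2\le C\|v\|_1^2+C_\kappa\lambda^{-2}\omega.
\end{equation}
For large $\lambda$ this yields $\|\psi\|_2\le C_0$, with $C_0$ independent of $\kappa$ and large enough to bound $\|\psi(0)\|_2$. We fix $\kappa=2C_0$.

\smallskip
\textit{-- Step 2. Estimate for the velocity.}
Test \eqref{eqv} with $Dv$. The two convective terms are bounded by $C\|v\|_1^{1/2}\|v\|_2^{3/2}$, by the Sobolev and Agmon inequalities. Using $\|K_\zeta\psi\|_1\le C\|\psi\|_3$ and \eqref{remainders}, we get
\begin{equation}\label{velest}
\frac d{dt}\|v\|_1^2\le C\|v\|_1^2+C\lambda\|\psi\|_3\|v\|_1+C\|\psi\|_3^2+C\lambda^{-2}.
\end{equation}

\smallskip
\textit{-- Step 3. The initial layer.}
Since $e(0)$ need not be small, we introduce $\vartheta(t)=(t+\lambda^{-1})^{1/2}$ and $Y=\|v\|_1^2+\vartheta e$. We have $\vartheta'\le\lambda\vartheta$, $1\le\lambda^{1/2}\vartheta$ and
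\[
C\lambda\|\psi\|_3\|v\|_1\le\tfrac c2\lambda^2\vartheta\|\psi\|_3^2+C't^{-1/2}\|v\|_1^2.
\]
Add \eqref{velest} to $\vartheta$ times \eqref{phaseest}. For large $\lambda$, all the terms containing $\psi$ are absorbed by $c\lambda^2\vartheta\|\psi\|_3^2$, and
\[
Y'\le C(1+t^{-1/2})Y+C\lambda^{-2}\omega,\qquad Y(0)\le d^2+C\lambda^{-1/2}.
\]
Thus $Y\le C(d^2+\lambda^{-1/2})$. For small $d$ and large $\lambda$, both bounds defining our interval are strict, so the solution extends to $T$. The conclusion follows from $\phi=\psi+\lambda^{-1}\mathcal QU$ and $\vartheta(T)\ge T^{1/2}$.
\end{proof}

\begin{cor}\label{transfer}
Let $\Gamma$ be a step function with values in the convex hull of $\{\Gamma_\zeta:\zeta\in E_\infty\}$. Assume that \eqref{feedback} is regular on $\Dd$, and denote its solutions by $U$. For every $\delta>0$ there is a $\delta$-sparse $a\in C_c^\infty(0,T)$ such that $F+(0,a(t)\cos(k\cdot x))$ is regular on $\Dd$ and
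\[
\|z(T)-(U(T),0)\|_{\V}<\delta\quad\text{for all data in }\Dd.
\]
\end{cor}

\begin{proof}
Rapid switching and Lemma~\ref{averaging} reduce the problem to $\Gamma(t)=\Gamma_{\zeta(t)}$, with $\zeta$ a step function. Apply Proposition~\ref{singular} successively on its finitely many intervals, with the same $\lambda$. For large $\lambda$, the systems \eqref{lambda} form a step curve in $\mathcal C$ which is regular on $\Dd$. Its final states are within $O(\lambda^{-1/4})$ of $(U(T),0)$. Proposition~\ref{realize} completes the proof.
\end{proof}

\subsection{Second asymptotic limit: high frequency}

Let $\n=k/|k|$ and $\partial_\n=\n\cdot\nabla$. For odd $N$, write $\Gamma_N=\Gamma_{\cos(Nk\cdot x)}$. Define
\[
\alpha=\frac1{2\pi}\int_0^{2\pi}\frac{\sin^2y}{3\cos^2y+\varepsilon}\,dy,\qquad
\gamma=\frac4{2\pi}\int_0^{2\pi}\frac{\cos^2y}{3\cos^2y+\varepsilon}\,dy.
\]
We have $\gamma\le4/3$ and $\alpha+\gamma/4=(\varepsilon(\varepsilon+3))^{-1/2}$. Therefore
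\begin{equation}\label{Lambda}
\Lambda:=\alpha-\gamma\ge(\varepsilon(\varepsilon+3))^{-1/2}-\tfrac53\longrightarrow\infty\qquad\text{as }\varepsilon\to0.
\end{equation}
We assume that $\Lambda>0$. The operator
\[
\mathcal Au=\Pi\bigl(\n\,(\alpha D+\gamma\partial_\n^2)(u\cdot\n)\bigr)
\]
is then a symmetric nonnegative Fourier multiplier of order two on divergence-free fields, with $(\mathcal Au,u)\ge\Lambda\|u\cdot\n\|_1^2$.

\begin{proposition}\label{homog}
For fixed $\varepsilon$, the operators $\Gamma_N:\HH^1\to\HH^{-1}$ are bounded uniformly in $N$, and $(\Gamma_Nu,v)\to-(\mathcal Au,v)$ for all $u,v\in\HH^1$.
\end{proposition}

\begin{proof}
It suffices to consider trigonometric polynomials $u,v$. Put
\begin{gather*}
\ell=Nk,\quad L=|\ell|,\quad c=\cos(\ell\cdot x),\quad s=\sin(\ell\cdot x),\quad b=(3c^2+\varepsilon)^{-1},\\
w=u\cdot\n,\qquad\tilde w=v\cdot\n.
\end{gather*}

\smallskip
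\textit{-- Step 1. A formula for $\Gamma_N$.}
By incompressibility, $w$ has no Fourier modes on the line $\mathbb Rk$. This property is preserved by $D^{-1}$ and by multiplication by functions of $k\cdot x$. Since $\nabla c=-Ls\n$, it follows that $\mathcal Qu=Lb\,D^{-1}(sw)$. Also, $Dc=L^2c$ and $\Pi(c\nabla\Phi)=-\Pi(\Phi\nabla c)$ give
\[
K_c\Phi=\Pi\bigl(\nabla c\,(D-L^2)\Phi\bigr).
\]
Define
\[
Jw=(D-L^2)(sw)=sDw-2Lc\,\partial_\n w,\qquad Z=D^{-1}Jw.
\]
Then $L^2D^{-1}(sw)=sw-Z$, and consequently
\begin{equation}\label{split}
-(\Gamma_Nu,v)=(bsw,J\tilde w)-(bZ,J\tilde w).
\end{equation}

\smallskip
\textit{-- Step 2. The first term.}
Let $\beta$ be the function $bs^2+\frac13\log(3c^2+\varepsilon)$ minus its mean. Then $\partial_\n\beta=\partial_\n(bs^2)-2Lbsc$, and $\nabla\beta=\n\,\partial_\n\beta$. Integrating by parts twice, and using $\operatorname{div}\partial_\n v=0$, we find
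\begin{align*}
(bsw,J\tilde w)&=\int bs^2\,\nabla w\cdot\nabla\tilde w+\int w\,\nabla\beta\cdot\partial_\n v\\
&=\int bs^2\,\nabla w\cdot\nabla\tilde w-\int\beta\,\nabla w\cdot\partial_\n v.
\end{align*}
Both $bs^2$ and $\beta$ are fixed periodic functions evaluated at $\ell\cdot x$. Hence this expression is bounded by $C\|u\|_1\|v\|_1$ and converges to $\alpha\int\nabla w\cdot\nabla\tilde w$.

\smallskip
\textit{-- Step 3. A bound for the second term.}
For $p\neq0$,
\begin{equation}\label{Zhat}
|\widehat Z(p)|\le\frac{\bigl||p|^2-L^2\bigr|}{2|p|^2}\sum_\pm|\widehat w(p\pm\ell)|.
\end{equation}
Write $Z=Z^\sharp+Z^\flat$, where $Z^\flat$ contains the frequencies $|p|<L/2$. Since $\bigl||p|-L\bigr|\le|p\pm\ell|$, \eqref{Zhat} gives $L\|Z^\sharp\|_0+\|Z^\sharp\|_1\le C\|u\|_1$. Therefore
\[
|(bZ^\sharp,J\tilde w)|=\Bigl|\int\nabla(bsZ^\sharp)\cdot\nabla\tilde w-2L\int bcZ^\sharp\partial_\n\tilde w\Bigr|\le C\|u\|_1\|v\|_1.
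\]
For the low frequencies we use incompressibility again. Let $j=p+m\ell$, with $|p|<L/2$ and $m\in\mathbb Z\setminus\{0\}$. Then $|j|\ge L/2$, and $\widehat u(j)\cdot j=0$ implies
\begin{equation}\label{gain}
|\widehat w(j)|\le\frac{|p|}L|\widehat u(j)|\le\frac{2|p|}{L^2}|j||\widehat u(j)|.
\end{equation}
The same holds for $\tilde w$ and $v$. From \eqref{Zhat} and \eqref{gain} we obtain $\|Z^\flat\|_1\le C\|u\|_1$.

Now $(bZ^\flat,J\tilde w)=(H,\tilde w)$, where $H=s(D-L^2)(bZ^\flat)$. The frequencies of $b$ lie in $2\mathbb Z\ell$, and its coefficients decay rapidly and do not depend on $N$. Thus $H$ has only frequencies $p+m\ell$ with $|p|<L/2$ and $m$ odd, and
\[
|\widehat H(p+m\ell)|\le CL^2m^{-2}|\widehat Z(p)|.
\]
By \eqref{gain} for $\tilde w$ and the Cauchy--Schwarz inequality,
\[
|(H,\tilde w)|\le C\sum_{m\text{ odd}}m^{-2}\sum_{|p|<L/2}|p||\widehat Z(p)|\,|p+m\ell||\widehat v(p+m\ell)|\le C\|u\|_1\|v\|_1.
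\]
This proves the uniform bound.

\smallskip
\textit{-- Step 4. The limit of the second term.}
For $j$ in the finite spectrum of $u$, we have $|j\pm\ell|^{-2}=L^{-2}(1+O(L^{-1}))$. Hence, in $L^2$,
\[
LZ=-2c\,\partial_\n w+O(L^{-1}),\qquad L^{-1}J\tilde w=-2c\,\partial_\n\tilde w+O(L^{-1}).
\]
It follows that $(bZ,J\tilde w)\to\gamma\int\partial_\n w\,\partial_\n\tilde w$. Together with Step 2, this shows that \eqref{split} converges to $(\mathcal Au,v)$.
\end{proof}

\begin{cor}\label{mazur}
For every integer $i\ge1$ there is a finite convex combination $\Gamma^{(i)}$ of the operators $\Gamma_N$ such that
\[
\Gamma^{(i)}=-\mathcal A\chi_i+\mathcal R_i,\qquad\|\mathcal R_i\|_{\HH^1\to\HH^{-1}}\le1/i.
\]
Here $\chi_i$ is a real, even, scalar Fourier multiplier with $0\le\chi_i\le1$, equal to one on the frequencies $|j|\le i$.
\end{cor}

\begin{proof}
Let $P_N$ be the projection onto the frequencies $|j|\le N$. The operators $T_N=\Gamma_N+\mathcal AP_N$ are bounded on $\HH^1$, hence compact from $\HH^1$ to $\HH^{-1}$. By Proposition~\ref{homog}, they are uniformly bounded between these two spaces and $(T_Nu,v)\to0$.

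By duality with the trace class, every continuous linear functional on the space of compact operators has the form $T\mapsto\sum_m\sigma_m(Tu_m,v_m)$, with $\sum|\sigma_m|<\infty$ and unit vectors $u_m,v_m\in\HH^1$. Dominated convergence shows that $T_N\to0$ weakly in this Banach space, a classical observation (see \cite{Kalton}). By Mazur's lemma, some finite convex combination $\mathcal R_i=\sum_{N\ge i}\theta_NT_N$ has norm at most $1/i$. Take $\Gamma^{(i)}=\sum\theta_N\Gamma_N$ and $\chi_i=\sum\theta_NP_N$.
\end{proof}

\section{Existence on finite intervals}\label{sec:finite}

\subsection{The effective system}

We now study
\begin{equation}\label{effective}
\partial_tU+(\nu D+\mathcal A)U+B(U,U)=f_u,\qquad U(0)=u_0.
\end{equation}

\begin{proposition}\label{onecomp}
Let $R,M,T>0$. If $\varepsilon$ is small enough, then for all $\|u_0\|_1\le R$ and $\|f_u\|_{L^\infty(0,T;\HH^0)}\le M$, equation \eqref{effective} has a solution in $C([0,T];\HH^1)\cap L^2(0,T;\HH^2)$, bounded in this space uniformly in the data. Moreover,
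\begin{equation}\label{absorbing}
\|U(t)\|_1^2\le C(R)e^{-\nu t}+C(M),
\end{equation}
with constants independent of $T$ and $\varepsilon$.
\end{proposition}

\begin{proof}
We estimate the Fourier--Galerkin approximations; the passage to the limit is standard. Use an orthonormal frame whose third vector is $\n$, and let $\nabla_h=(\partial_1,\partial_2)$. Put
\[
w=U_3,\qquad W=\|U\|_0^2,\qquad X=\|\nabla_hU\|_0^2,\qquad Y=\|U\|_1^2.
\]
For each $l$, we have $(B(U,U),-\partial_l^2U)=\sum_{i,j}\int\partial_lU_i\,\partial_iU_j\,\partial_lU_j$.

First sum over $l\le2$. The terms with $i=3$ or $j=3$ contain a derivative of $w$. The others add up to $\operatorname{tr}(A^2A^{\mathsf T})$, where $A=(\partial_lU_i)_{l,i\le2}$. By the Cayley--Hamilton theorem, this equals $\operatorname{tr}A\,(|A|^2-\det A)$, and $\operatorname{tr}A=-\partial_3w$. The sum is therefore bounded by $C\|w\|_1\|\nabla U\|_{L^4}^2$.

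If we sum over all $l$, every term contains a horizontal derivative, since $\partial_3U_3=-\partial_1U_1-\partial_2U_2$. This sum is bounded by $CX^{1/2}\|\nabla U\|_{L^4}^2$. In both cases we use
\[
\|\nabla U\|_{L^4}^2\le CY^{1/4}\|U\|_2^{3/2}\le CW^{1/8}\|U\|_2^{7/4}.
\]
Test \eqref{effective} with $U$, $-(\partial_1^2+\partial_2^2)U$ and $DU$. The contribution of $\mathcal A$ is nonnegative each time, so
\begin{align}
W'+\nu W+2\Lambda\|w\|_1^2&\le M^2/\nu,\label{W}\\
X'+\nu X&\le M^2/\nu+C\|w\|_1Y^{1/4}\|U\|_2^{3/2},\label{X}\\
Y'+\nu\|U\|_2^2&\le CM^2+CX^4W,\label{Y}
\end{align}
with $C$ independent of $\varepsilon$. Let $I(t)$ be the integral over $(0,t)$ of the last term of \eqref{X}. As long as $I\le1$, we have
\[
W,\ X\le R^2e^{-\nu t}+M^2/\nu^2+1.
\]
Then \eqref{Y} gives \eqref{absorbing} and $\int_0^t\|U\|_2^2\le C(R,M,T)$. By H\"older's inequality, $\|w\|_1^2\le Y$ and \eqref{W},
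\[
I(t)\le C(R,M,T)\Bigl(\int_0^t\|w\|_1^2\Bigr)^{1/4}\le C'(R,M,T)\,\Lambda^{-1/4}.
\]
By \eqref{Lambda}, this is less than $1/2$ for small $\varepsilon$. The estimates therefore hold on all of $[0,T]$.
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}

We use maximal regularity in Hilbert spaces, due to de Simon \cite{dS}, in the following form. If $A$ is a nonnegative self-adjoint operator on a Hilbert space $H$, $1<p<\infty$, and $v'+Av=g$ with $v(0)=0$, then
\[
\|Av\|_{L^p(0,t;H)}\le C_p\|g\|_{L^p(0,t;H)}.
\]
The constant can be taken common to any sequence of such operators, by applying the result to their orthogonal sum.

\begin{proof}[Proof of Theorem~\ref{finite}]
Fix $\varepsilon$ and the solutions $U$ as in Proposition~\ref{onecomp}. Let $u$ be the maximal solution of \eqref{feedback} with $\Gamma=\Gamma^{(i)}$ and the same data. All the estimates below are uniform on $\Dd$.

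\smallskip
\textit{-- Step 1. Comparison with the effective system.}
Put $A_i=\nu D+\mathcal A\chi_i$. The difference $v=u-U$ satisfies $v(0)=0$ and
\[
\partial_tv+A_iv=g:=\mathcal A(1-\chi_i)U+\mathcal R_i(U+v)-B(U+v,v)-B(v,U).
\]
The operator $A_i$ is self-adjoint on $\HH^{-1}$, commutes with $D$, and satisfies $A_i\ge\nu D$. Hence $\|v\|_1\le\nu^{-1}\|A_iv\|_{-1}$ and $\|e^{-tA_i}\|_{\HH^{-1}\to\HH^{3/4}}\le Ct^{-7/8}$. The last function belongs to $L^{16/15}(0,T)$. H\"older's inequality and maximal regularity with $p=16$ give
\begin{equation}\label{maxreg}
\|v(t)\|_{3/4}^{16}+\int_0^t\|v\|_1^{16}\le C\int_0^t\|g\|_{-1}^{16},
\end{equation}
with $C$ independent of $i$. Since $H^{3/4}\subset L^4$,
\[
\|g\|_{-1}\le Ci^{-1/8}\|U\|_{9/8}+i^{-1}(C+\|v\|_1)+C(1+\|v\|_{3/4})\|v\|_{3/4}.
\]
Moreover, $\|U\|_{9/8}^{16}\le\|U\|_1^{14}\|U\|_2^2$ has bounded integral. For large $i$, we absorb the term $i^{-1}\|v\|_1$ in the left-hand side of \eqref{maxreg}. Gr\"onwall's inequality and a continuity argument then give
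\begin{equation}\label{close}
\|v(t)\|_{3/4}^{16}+\int_0^t\|v\|_1^{16}\le Ci^{-2}
\end{equation}
at all times $t\le T$ at which $u$ is defined.

\smallskip
\textit{-- Step 2. Existence.}
Fix $i$ so large that the right-hand side of \eqref{close} is at most one. Then $\int\|u\|_1^4$ is bounded. Since $\Gamma^{(i)}$ is bounded on $\HH^1$, inequality \eqref{H1} bounds $\sup_t\|u\|_1$. Thus \eqref{feedback} is regular on $\Dd$, and Corollary~\ref{transfer} proves the first assertion.

\smallskip
\textit{-- Step 3. The final bound.}
By \eqref{absorbing}, we can choose $T_0=T_0(R,M)$ so that the preceding construction on $[0,T_0]$ gives $\|u(T_0)\|_{3/4}\le r_0(M)$. After $T_0$, take $\Gamma=0$. The classical estimate
\[
|(B(u,u),D^{3/4}u)|\le C\|u\|_{3/4}\|u\|_{3/2}\|u\|_{7/4}\le C\|u\|_{3/4}^{5/4}\|u\|_{7/4}^{7/4}
\]
yields
\[
\frac d{dt}\|u\|_{3/4}^2+\nu\|u\|_{7/4}^2\le C\|u\|_{3/4}^{10}+CM^2.
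\]
Hence there is $\tau=\tau(M)>0$ such that $u$ is bounded by $C(M)$ in $L^\infty_t\HH^{3/4}\cap L^2_t\HH^{7/4}\subset L^8_t\HH^1$, on the part of $[T_0,T_0+\tau]$ where it is defined. By \eqref{H1},
\[
\|u(t)\|_1^2\le C(M)\bigl(1+\|u(t')\|_1^2\bigr),\qquad T_0\le t'\le t\le T_0+\tau.
\]
Taking $t'=T_0$ shows regularity up to $T=T_0+\tau$. Averaging over $t'$ gives $\|u(T)\|_1\le r_1(M)$. Corollary~\ref{transfer}, with $\delta=\min\{1,\rho\}$, now proves the second assertion with $r(M)=r_1(M)+1$.
\end{proof}

\section{Further results, remarks and open problems}\label{sec:further}

\subsection{Controllability to arbitrary targets}

\begin{proof}[Proof of Theorem~\ref{control}]
We use Section~\ref{sec:sat} with $E_0=\mathcal E_{\mathcal K}$. Let $\Sigma=\{\pm k\pm k':k,k'\in\mathcal K\}$. We assume (a) in the first three steps.

\smallskip
\textit{-- Step 1. Phase directions.}
Let $\mathcal S$ be the set of $l\neq0$ for which both $\cos(l\cdot x)$ and $\sin(l\cdot x)$ belong to $E_\infty$. It is symmetric and contains $\mathcal K$. By polarization, if $l\in\mathcal S$, $d\in\Sigma$ and $l+d\neq0$, then $l+d\in\mathcal S$.

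If instead $l+d=0$, then every nonzero $d'\in\Sigma$ belongs to $\mathcal S$. Indeed, either $d'=d=-l$, or $l+d'\in\mathcal S$ and $d'=(l+d')+d$. So every nonzero point of a path that starts in $\mathcal K$ and has steps in $\Sigma$ lies in $\mathcal S$. By (a), $E_\infty$ contains all zero-mean trigonometric polynomials. In particular, $\{0\}\times\dot H^{-7/4}\subset\rec\mathcal C$.

\smallskip
\textit{-- Step 2. Fluid directions.}
If $\psi_1,\psi_2$ are eigenfunctions of $D$ with eigenvalues $\lambda_1,\lambda_2$, then
\[
V(\psi_1\pm\psi_2)=\pm(\lambda_1-\lambda_2)\Pi(\psi_1\nabla\psi_2).
\]
The finite sums $\sum V(\psi_m)$ with $\psi_m\in E_\infty$ thus include every real linear combination of the fields $\Pi(\psi_1\nabla\psi_2)$ with $\lambda_1\neq\lambda_2$. For nonzero orthogonal $j,p\in\mathbb Z^3$, we have $|j-p|\neq|p|$ and
\[
\Pi\bigl(e^{i(j-p)\cdot x}\nabla e^{ip\cdot x}\bigr)=ip\,e^{ij\cdot x}.
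\]
Taking real and imaginary parts, we see that every zero-mean divergence-free trigonometric polynomial is such a sum.

\smallskip
\textit{-- Step 3. Construction of the control.}
Choose a trigonometric polynomial $\xi\in\V$ close to $z_1-S(T)z_0$. The path $S(t)z_0+(t/T)\xi$ solves \eqref{abstract} for a curve $F+g(t)$ with $g\in L^\infty(0,T;\W)$. By Lemma~\ref{averaging}, we may replace $g$ by a step function $(g_u,g_\phi)$ whose values are trigonometric polynomials. The new solution $\bar z=(\bar u,\bar\phi)$ still ends close to $z_1$.

On each step write $g_u=\sum V(\psi_m)$, and set $Q=3\sum\psi_m^2$. By \eqref{quadratic} and Step 1,
\[
G(t)(u,\phi)=F(u,\phi)+\bigl(g_u(t),\ g_\phi(t)+\Delta\bigl(Q(t)(\phi-\bar\phi(t))\bigr)\bigr)
\]
is a piecewise continuous curve in $\mathcal C$. Its solution is $\bar z$, because the added term vanishes along $\bar z$. Proposition~\ref{realize} with $\Dd=\{(z_0,f)\}$ gives (b).

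\smallskip
\textit{-- Step 4. Necessity.}
If (a) fails, there is $\tau\in\TT\setminus\{0\}$ such that $e^{id\cdot\tau}=1$ for all $d\in\Sigma$. Then $e^{ik\cdot\tau}$ takes the same value $\sigma\in\{-1,1\}$ for all $k\in\mathcal K$. The transformation
\[
(u,\phi)\mapsto\bigl(u(\cdot+\tau),\sigma\phi(\cdot+\tau)\bigr)
\]
preserves \eqref{chns} when $f=0$ and $\eta$ takes values in $\mathcal E_{\mathcal K}$. By uniqueness, solutions starting from zero remain in its fixed space. This is a proper closed subspace of $\V$, so (b) fails.

Finally, if $\mathcal K$ has at most three elements, then $\Sigma$ spans at most a plane in $(\mathbb Z/2\mathbb Z)^3$. For the four frequencies in the statement, $\Sigma$ contains $e_1$, $e_2$ and $e_3-e_1$, which generate $\mathbb Z^3$.
\end{proof}

\subsection{Scope and open problems}

Our argument gives no useful bound on the amplitude of $a$. It also uses large values of $\phi$, and so does not apply to singular potentials. We do not know whether $\cos(k\cdot x+\theta)$ can be replaced in Theorem~\ref{main} by an arbitrary nonzero smooth profile of zero mean. Finally, capillarity is essential in our proof. Whether one scalar control suffices for the Navier--Stokes equations alone, where \cite{HMW} uses six directions, is not decided here.

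\end{document}
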